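# Lie group structures on diffeomorphism groups of non-compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected non-compact manifold. We prove that $\mathrm{Diff}(M)$, with the smooth compact open topology, is a Lie group if and only if it is locally contractible. It is then a Fréchet–Lie group whose Lie algebra consists of all smooth vector fields, and smooth actions on $M$ correspond to Lie group morphisms into $\mathrm{Diff}(M)$. This applies to the interior of every compact connected manifold with boundary. We also obtain Lie group structures on the groups of all volume preserving, symplectic and contact diffeomorphisms of $\mathbb R^n$. The main step uses logarithmic derivatives to identify the group of smooth isotopies of $M$ with a Fréchet space.

AMS Classification: 22E65, 58D05, 58B25, 57S05

## Introduction

Let $M$ be a connected finite-dimensional manifold without boundary. The group $\mathrm{Diff}(M)$ is a topological group for the *smooth compact open topology*, in which all derivatives converge uniformly on compact sets. If $M$ is compact, it is a Fréchet–Lie group whose Lie algebra is the space $\mathcal V(M)$ of smooth vector fields ([Mil84]). This paper determines when the same is true for non-compact $M$.

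It is commonly held that this never happens. The introduction of [Ne06], for instance, states that $\mathrm{Diff}(M)$ then has no natural Lie group structure for which smooth actions correspond to Lie group morphisms. The usual charts fail because $\mathrm{Diff}(M)$ is not open in $C^\infty(M,M)$. The standard substitute ([Mi80]) is modeled on the compactly supported vector fields, and its topology is so fine that even translations of $\mathbb R$ do not form a continuous one-parameter group. Omori proved in [Om81] that $\mathcal V(M)$ is not the Lie algebra of a Lie group *with an exponential function*, and Magnot showed in [Ma11] that $\mathrm{Diff}(M)$ is not regular as a generalized Lie group.

These results leave open whether $\mathrm{Diff}(M)$ is a Lie group in Milnor's sense, and whether $\mathcal V(M)$ is integrable at all (cf. (FP3) in [Ne06]). Until recently, no Lie group with complete model space and without exponential function was known (cf. [GN26]); an example is given in [HS26]. To our knowledge, the problem has not been settled even for $M=\mathbb R$.

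Our starting point is the method of Neeb and Wagemann for mapping groups on non-compact manifolds ([NW07]). They use the logarithmic derivative as a global chart. For a regular Lie group $K$, it identifies the group of based smooth curves $\mathbb R\to K$ with the vector space $C^\infty(\mathbb R,\mathfrak k)$ ([NW07, Cor. II.3]; see also [KM97, Th. 38.12]), and further non-compact parameters can be added by iteration.

For $\mathrm{Diff}(M)$, the logarithmic derivatives of curves are the complete time-dependent vector fields, which form neither a vector space nor an open set. On a compact subset of $M$, however, every isotopy is generated by a bounded vector field, and bounded fields do form a vector space. We apply this alternately to an isotopy and to its inverse, on larger and larger sets. A second non-compact parameter allows us to enlarge these sets smoothly. The outcome is that the group of isotopies of *any* non-compact $M$ is diffeomorphic to a Fréchet space (Theorem II.3). From this we derive our main results, in which $s$ denotes the space of rapidly decreasing sequences.

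**Theorem 1.** *Let $M$ be connected and non-compact, and let $G\subseteq\mathrm{Diff}(M)$ be a subgroup containing the arc-component of the identity. Then the following are equivalent* (Theorem III.2):

1. *The topological group $G$ carries a compatible Lie group structure.*
2. *Some identity neighborhood of $G$ is contractible in $G$.*
3. *$G$ carries a compatible Lie group structure, modeled on $s^{\mathbb N}$ and with Lie algebra $\mathcal V(M)$, such that a map $f\colon N\to G$ from a locally convex manifold is smooth if and only if $f^\wedge\colon N\times M\to M$, $(n,m)\mapsto f(n)(m)$, is smooth.*

The last property determines the manifold structure, so we call this Lie group structure *canonical*.

**Theorem 2.** *The following groups carry a canonical Lie group structure:*

1. *$\mathrm{Diff}(M)$, if $M$ is the interior of a compact manifold with boundary* (Corollary IV.1).
2. *The identity component of $\mathrm{Diff}(M)$, if $M$ is any non-compact surface. For orientable surfaces, the full group is a Lie group if and only if $\pi_1(M)$ is finitely generated* (Corollary IV.2).
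3. *The groups of all volume preserving, symplectic or contact diffeomorphisms of $\mathbb R^n$, $n\ge2$. Here the Lie algebra consists of all vector fields preserving the structure* (Theorem V.1).

Several ideas come from topology. Showing first that a space becomes a manifold after multiplication by a large vector space, and then that it absorbs this vector space, is the pattern of Toruńczyk's work ([To74]). Infinite products are rearranged as in the Eilenberg swindle and Pełczyński's decomposition method ([Pe60]). The alternation between a map and its inverse is a smooth form of the back-and-forth method. The closest earlier results are also topological: Polish ANR groups are topological Hilbert manifolds ([DT81]), and so is the identity component of $\mathrm{Diff}(M)$ for a non-compact surface ([Ya01]). They do not provide smooth charts.

Section I sets up a notion of smoothness for subsets of Fréchet spaces and proves the absorption property. Section II treats the group of isotopies, and Section III the group $G$ itself. Sections IV and V contain the applications. Approximation arguments are collected in an appendix.

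### Preliminaries

Smooth maps, manifolds and Lie groups over locally convex spaces are understood as in [Mil84] and [NW07]. We use the following known facts.

* **(P1)** If $A$ is a finite-dimensional manifold, possibly with boundary, and $X$ is locally convex, then $f\colon N\to C^\infty(A,X)$ is smooth if and only if $f^\wedge$ is smooth ([NW07, Lemma A.3]).
* **(P2)** If $f\colon N\times\mathbb R^n\to\mathbb R^n$ is smooth near a point and its differential in the second variable is invertible there, then $(p,x)\mapsto(p,f(p,x))$ is a local diffeomorphism at that point ([Gl06, Th. 2.3]).
* **(P3)** A map between open subsets of Fréchet spaces is smooth if it takes smooth curves to smooth curves ([KM97]). Hence solutions of ordinary differential equations depend smoothly on parameters in Fréchet spaces. Open subsets of nuclear Fréchet spaces and of $\ell^2$ have smooth partitions of unity ([KM97, Th. 16.10]).
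* **(P4)** There is a continuous linear extension operator $C^\infty([0,\infty[\,\times A)\to C^\infty(\mathbb R\times A)$ ([Se64]).
* **(P5)** Retracts of open subsets of Fréchet spaces are ANRs, and a metrizable space which is locally an ANR is an ANR ([Pa66]). A separable ANR has the homotopy type of a countable locally finite simplicial complex ([Mil59, Th. 1]).

We put $E:=s^{\mathbb N}$. By Hermite and Fourier expansion, the Schwartz spaces $\mathcal S(\mathbb R^d,\mathbb R^l)$ and the spaces $C^\infty(\mathbb T^k,s)$ are isomorphic to $s$.

From now on $M$ is connected, non-compact, second countable and of dimension $n$. We embed it as a closed submanifold of $\mathbb R^d$, with tubular retraction $\mathrm{pr}$. We fix a proper smooth function $\rho\colon M\to[0,\infty[$ and a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi(t)=1$ for $t\le\frac14$ and $\chi(t)=0$ for $t\ge\frac12$. In Sections I–III, $G$ is a group as in Theorem 1.

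## I. Generalities on smooth spaces and groups of diffeomorphisms

In this section we define smoothness for spaces not yet known to be manifolds. The definition is a variant of Souriau's diffeologies ([So80]) which also records the topology. We then show that $G$ absorbs the space $E$.

**Definition I.1.** (a) A *smooth space* is a subset $Z$ of a nuclear Fréchet space $X$, with the subspace topology.

(b) Let $Q$ be a topological space and $O$ an open subset of a locally convex space. A map $p\colon Q\times O\to Z$ is a *plot* if each $p(q,\cdot)$ is smooth as a map into $X$, and $p$ and all its iterated directional derivatives along $O$ are continuous in all variables.

(c) A map between smooth spaces is *smooth* if it takes plots to plots. We write $Z\cong Z'$ if there is a smooth bijection with smooth inverse.

(d) For a base point $z_0\in Z$ we put
$$PZ:=\{\gamma\in C^\infty(\mathbb R,X)\colon \gamma(\mathbb R)\subseteq Z,\ \gamma(0)=z_0\}.$$
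The base point of a group is its identity $\mathbf 1$.

We regard $G$ as a smooth space through the inclusion $G\subseteq C^\infty(M,\mathbb R^d)$. This gives it the smooth compact open topology.

**Lemma I.2.**

1. *Smooth maps are continuous, and smoothness is a local property. A map into a countable product is smooth if its components are. For maps defined on open subsets of nuclear Fréchet spaces, smoothness has its usual meaning.*
2. *A map $p\colon Q\times O\to C^\infty(A,X)$ is a plot if and only if $p^\wedge$ is smooth along $O\times A$, with all derivatives continuous in all variables. In particular, if $A$ has no boundary, a map $Z\to C^\infty(A,X)$ is smooth if and only if the associated map $Z\times A\to X$ is smooth.*
3. *Let $W\subseteq Z\times M$ be open and let $\iota\colon W\to M$ be smooth, with each $\iota_z=\iota(z,\cdot)$ an open embedding. Then $\{(z,\iota_z(m))\colon(z,m)\in W\}$ is open, and $(z,m')\mapsto\iota_z^{-1}(m')$ is smooth on this set.*
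4. *Multiplication and inversion in $G$ are smooth.*

**Proof.** (1) For continuity, take $Q=Z$ and let $O$ be a point. The other assertions follow from the definition and the Chain Rule.

(2) For fixed $q$ this is (P1). Since $A$ is locally compact, a map into $C^\infty(A,X)$ is continuous exactly when all its derivatives along $A$ are jointly continuous.

(3) The map $\iota$ and its differential along $M$ are continuous in $(z,m)$. The contraction principle with a parameter therefore shows that the set is open and the inverse is continuous. Along a plot, (P2) gives smoothness for each fixed $q$. Differentiating $\iota_z(\iota_z^{-1}(m'))=m'$ expresses each derivative continuously in terms of those of lower order, so all of them are jointly continuous.

(4) This follows from (2), (3) and the Chain Rule. ∎

**Definition I.3.** A smooth space $Z$ is a *factor* if $Z\times Z'\cong E$ for some smooth space $Z'$.

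**Lemma I.4.**

1. *Countable products of factors are factors. If $Z\times Z'$ is a factor, then so is $Z$.*
2. *If $Z$ is a factor, then $Z\times E\cong E$.*
3. *Complemented subspaces of $C^\infty(\mathbb R^k,E)$ are factors.*

**Proof.** (1) This follows from $E^{\mathbb N}\cong E$ and the definition.

(2) If $Z\times Z'\cong E$, then
$$E\cong Z^{\mathbb N}\times Z'^{\,\mathbb N}\cong Z\times Z^{\mathbb N}\times Z'^{\,\mathbb N}\cong Z\times E.$$

(3) Cover $\mathbb R^k$ by a locally finite sequence of open unit cubes, each regarded also as a subset of $\mathbb T^k$. Choose smooth functions $\psi_i$ supported in these cubes with $\sum\psi_i^2=1$. The map $f\mapsto(\psi_if)$ into $C^\infty(\mathbb T^k,E)^{\mathbb N}\cong E$ has the continuous linear left inverse $(f_i)\mapsto\sum\psi_if_i$. Hence $C^\infty(\mathbb R^k,E)$ is complemented in $E$. ∎

**Proposition I.5.** *$G\cong G\times E$.*

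**Proof.** We construct a smooth homomorphism $\theta\colon(E,+)\to G$ and a smooth map $\beta\colon G\to E$ with
$$\beta(g\,\theta(a))=\beta(g)+a.\tag{1.1}$$
Then $(g,a)\mapsto g\theta(a)$ is a diffeomorphism $\beta^{-1}(0)\times E\to G$, with inverse $g\mapsto(g\theta(-\beta(g)),\beta(g))$. The assertion follows since $E\cong E\times E$.

First consider a single coordinate cube $]-2,2[^n$ in $M$. Choose a vector field $v$ on $\mathbb R^n$, supported in the unit ball, with $v(0)=0$ and $dv(0)e_1=e_1$. Put
$$r_k:=\frac1{4k^2},\qquad v_k(x):=r_k\,v\Big(\frac{x-e_1/k}{r_k}\Big)\qquad(k\ge1).$$
The supports of the $v_k$ are disjoint and lie in $\{x_1>0\}$, and each $C^m$-norm of $v_k$ grows polynomially in $k$. Hence $a\mapsto\sum a_kv_k$ is a continuous linear map from $s$ to the vector fields supported in a fixed compact subset of the cube. Let $\theta(a)$ be the time-one map of $\sum a_kv_k$. Then $\theta$ is smooth, and it is a homomorphism because the supports are disjoint.

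For $g\in G$ define $\ell_g(x):=\log|\partial_1g(xe_1)|$, $x\in[-1,1]$, using the norm of $\mathbb R^d$. Then
$$\ell_{g\theta(a)}=\ell_g\ \text{ on }[-1,0],\qquad \ell_{g\theta(a)}(1/k)=\ell_g(1/k)+a_k.$$
Let $\tilde\ell_g$ be the extension of $\ell_g|_{[-1,0]}$ to $[-1,1]$ given by a continuous linear extension operator (P4). The difference $\ell_g-\tilde\ell_g$ vanishes to infinite order at $0$. By Taylor's formula,
$$\beta(g):=\big((\ell_g-\tilde\ell_g)(1/k)\big)_{k\ge1}$$
lies in $s$ and is a continuous linear function of $\ell_g$. This gives (1.1) with $s$ in place of $E$.

Since $M$ is not compact, it contains a locally finite sequence of disjoint coordinate cubes. Performing the construction in all of them at once gives (1.1) for $E=s^{\mathbb N}$. ∎

## II. Logarithmic derivatives and the group of isotopies

In this section we prove that $PG\cong E$, without any assumption on the topology of $M$. The sublevel sets of $\rho$ need not be diffeomorphic to each other. After adding a real parameter, however, they become the slices of a single domain, and this domain can be enlarged by translation.

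We therefore consider the group
$$\Gamma:=\{g\in C^\infty(\mathbb R^2,G)\colon g(\tau,0)=\mathbf 1\text{ for all }\tau\}.$$
Its elements act on $\widetilde M:=\mathbb R^2\times M$ by $(\tau,u,m)\mapsto(\tau,u,g(\tau,u)(m))$. The formula $g^t(\tau,u):=g(\tau+t,u)$ defines a smooth action of $\mathbb R$ on $\Gamma$ by automorphisms. We put
$$B_t:=\{(\tau,u,m)\colon\rho(m)\le\tau+t\},\qquad H_t:=\{g\in\Gamma\colon g\text{ fixes }B_t\text{ pointwise}\},$$
and $B:=B_0$, $H:=H_0$. Then $H_t=\{h^t\colon h\in H\}$. The sets $B_t$ increase with $t$, and every compact subset of $\widetilde M$ lies in one of them.

We write $g|_B$ for the restriction of $g^\wedge\colon\widetilde M\to M$ to $B$ and put
$$F:=\{g|_B\colon g\in\Gamma\}\subseteq C^\infty(B,\mathbb R^d).$$
Two elements $g,g'$ have the same restriction exactly when $g^{-1}g'\in H$.

The first assertion below is a form of isotopy extension with parameters (cf. [Pa60]).

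**Proposition II.1.** *The restriction map $\Gamma\to F$ has a smooth section $\sigma$, and $F$ is a factor.*

**Proof.** **Step 1: A vector space of logarithmic derivatives.** For $a\in\mathcal S:=\mathcal S(\mathbb R^d,\mathbb R^d)$, let $X_a\in\mathcal V(M)$ be the tangential component of $a|_M$. The space $\mathcal A:=C^\infty(\mathbb R^2,\mathcal S)$ is a factor by Lemma I.4(3).

For $\xi\in\mathcal A$, the fields $X_{\xi(\tau,u)}$ are bounded, locally uniformly in $(\tau,u)$. Since $M$ is closed in $\mathbb R^d$, the equation
$$\partial_ug(\tau,u)=X_{\xi(\tau,u)}\circ g(\tau,u),\qquad g(\tau,0)=\mathbf 1$$
has a global solution $g=:\mathrm{Evol}(\xi)\in\Gamma$. The map $\mathrm{Evol}\colon\mathcal A\to\Gamma$ is smooth by (P3).

For $e\in F$ define the linear map
$$D_e\colon\mathcal A\to C^\infty(B,\mathbb R^d),\qquad(D_e\xi)(\tau,u,m):=X_{\xi(\tau,u)}\big(e(\tau,u,m)\big).$$
It is jointly smooth in $(e,\xi)$. The set $B$ is a union of $u$-lines and $e(\tau,0,m)=m$, so uniqueness of integral curves gives
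$$\mathrm{Evol}(\xi)|_B=e\quad\Longleftrightarrow\quad D_e\xi=\partial_ue.\tag{2.1}$$
For fixed $e$, this is an affine condition on $\xi$.

**Step 2: A right inverse of $D_e$.** Call $v\in C^\infty(B,\mathbb R^d)$ *tangent along $e$* if $v(x)\in T_{e(x)}M$ for all $x\in B$. Both $\partial_ue$ and $D_e\xi$ have this property. We construct linear maps $J_e\colon C^\infty(B,\mathbb R^d)\to\mathcal A$ such that $J_ev$ is jointly smooth in $(e,v)$ and
$$D_eJ_ev=v\quad\text{whenever $v$ is tangent along $e$}.\tag{2.2}$$

In the coordinates $(\tau-\rho(m),u,m)$, the set $B$ is $[0,\infty[\,\times\mathbb R\times M$. So (P4) gives a continuous linear extension operator $v\mapsto\tilde v$ from $B$ to $\widetilde M$. For $z=(e,\tau,u)\in F\times\mathbb R^2$ put
$$\iota_z:=\mathrm{pr}\circ\tilde e(\tau,u,\cdot),$$
wherever this is defined.

If $e=g|_B$, then $\tilde e$ and $g^\wedge$ have the same derivatives on $B$, because $B$ is the closure of its interior. Thus $\iota_z$ is injective on the compact set $\{\rho\le\tau\}$ and has invertible differential there. It therefore embeds a compact neighborhood of this set, and the same neighborhood is embedded for all nearby parameters. Since $\rho$ is proper, Lemma A.1(1) gives a smooth function $\varepsilon\colon F\times\mathbb R^2\to\,]0,\infty[$ such that $\iota_z$ is an open embedding of
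$$O_z:=\{\rho<\tau+\varepsilon(z)\}.$$

Put $\chi_z:=\chi\big((\rho-\tau)/\varepsilon(z)\big)$. For given $v$, define $w_z\colon M\to\mathbb R^d$ by
$$w_z(\iota_z(m)):=\chi_z(m)\,\tilde v(\tau,u,m)\quad(m\in O_z),\qquad w_z:=0\ \text{ outside }\iota_z(O_z).$$
The support of $w_z$ lies in $\iota_z(\{\rho\le\tau+\varepsilon(z)/2\})$. Locally in $z$, these sets lie in one compact subset of $M$, and together they form a closed subset of $F\times\mathbb R^2\times M$. By Lemma I.2(3), $w_z(m')$ is smooth in $(v,z,m')$.

Choose $\psi\in C^\infty(\mathbb R^d)$ supported in the tubular neighborhood, with $\psi|_M=1$ and with $\mathrm{pr}$ proper on $\mathrm{supp}\,\psi$. Define
$$(J_ev)(\tau,u):=\psi\cdot(w_z\circ\mathrm{pr}).$$
Locally in $z$, these functions are supported in a fixed compact set, so they depend smoothly on $(v,z)$ as elements of $\mathcal S$. By Lemma I.2(2), $J_ev\in\mathcal A$ is smooth in $(e,v)$. Relation (2.2) holds because $\chi_z=1$ and $\iota_z=e(\tau,u,\cdot)$ on $\{\rho\le\tau\}$.

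By (2.1) and (2.2), $\sigma(e):=\mathrm{Evol}(J_e\partial_ue)$ is a smooth section.

**Step 3: $F$ is a factor.** Put $\pi_e:=J_eD_e$. By (2.2) we have $D_e\pi_e=D_e$, so $\pi_e$ is a projection with kernel $\ker D_e$. By (2.1), the map
$$\mathcal K:=\{(e,\xi)\in F\times\mathcal A\colon\pi_e\xi=0\}\to\mathcal A,\qquad(e,\xi)\mapsto\xi+J_e\partial_ue$$
is a diffeomorphism: the first component of its inverse is $\eta\mapsto\mathrm{Evol}(\eta)|_B$.

Now consider
$$\mathcal K\times\mathcal A^{\mathbb N}\to F\times\mathcal A^{\mathbb N},\qquad\big((e,\xi_0),(\xi_j)_{j\ge1}\big)\mapsto\big(e,(\eta_j)_{j\ge1}\big),\qquad\eta_j:=(1-\pi_e)\xi_{j-1}+\pi_e\xi_j.$$
This is a diffeomorphism, with inverse given by
$$\xi_0=(1-\pi_e)\eta_1,\qquad \xi_j=\pi_e\eta_j+(1-\pi_e)\eta_{j+1}\quad(j\ge1).$$
Hence $F\times\mathcal A^{\mathbb N}\cong\mathcal A^{\mathbb N}$, and $F$ is a factor. ∎

### A back-and-forth construction

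Prescribing a map on larger and larger sets produces an embedding, which need not be surjective. We therefore prescribe the map and its inverse in turn. The size of each step depends smoothly on the preceding choices.

**Proposition II.2.** *$H\times F^{\mathbb N}\cong F^{\mathbb N}$.*

**Proof.** **Step 1: A single exchange.** The map $F\times H\to\Gamma$, $(b,h)\mapsto\sigma(b)h$, is a diffeomorphism. For $t\ge0$, the equation
$$\sigma(b)\,h=\big(\sigma(a)\,h'^{-1}\big)^t\tag{2.3}$$
therefore defines a bijection $(b,h)\mapsto(a,h')$ of $F\times H$, and $(a,h')$ is smooth in $(t,b,h)$.

Since $H_t\subseteq H$, restricting (2.3) to $B$ shows that it is equivalent to
$$b=b(t,a)\quad\text{and}\quad h=\lambda(t,a)\,(h'^{-1})^t,\tag{2.4}$$
where
$$b(t,a):=\sigma(a)^t|_B,\qquad\lambda(t,a):=\sigma(b(t,a))^{-1}\sigma(a)^t\in H.$$

**Step 2: The step sizes.** Let $C_0\subseteq C_1\subseteq\cdots$ be compact sets whose interiors cover $\widetilde M$. We define smooth functions $t_j,S_j$ with values in $[0,\infty[$ and $L_j,R_j$ with values in $H$, all depending on $(a_0,\dots,a_{j-1})\in F^j$.

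Start with $S_0=0$ and $L_0=R_0=\mathbf 1$. Given $S_j,L_j,R_j$, use Lemma A.1(1) to choose $t_j$ so that $S_{j+1}:=S_j+t_j$ satisfies
$$L_j^{-1}(C_j)\cup R_j^{-1}(C_j)\subseteq B_{S_{j+1}}.\tag{2.5}$$
This is possible because the maximum of $\rho-\tau$ on the left hand side is continuous on $F^j$. Then put $\mu_j:=\lambda(t_j,a_j)^{S_j}\in H_{S_j}$ and
$$(L_{j+1},R_{j+1}):=\begin{cases}(L_j\mu_j,\ R_j)&\text{for even }j,\\(L_j,\ R_j\mu_j)&\text{for odd }j.\end{cases}$$

**Step 3: Every sequence determines a diffeomorphism.** Fix $\mathbf a=(a_j)_{j\ge0}$ and put
$$\Delta_j:=L_jH_{S_j}R_j^{-1}.$$
Since $\mu_j\in H_{S_j}$ and $H_{S_{j+1}}\subseteq H_{S_j}$, these sets decrease, starting from $\Delta_0=H$.

If $j$ is even, then $R_{j+1}=R_j$, and (2.5) shows that all elements of $\Delta_{j+1}$ agree on $C_j$. If $j$ is odd, then $L_{j+1}=L_j$, and their inverses agree on $C_j$. So the diffeomorphisms $g_j:=L_jR_j^{-1}\in\Delta_j$ and their inverses are eventually constant on every compact set. The two limits are smooth and mutually inverse, and hence define an element $h(\mathbf a)\in\Gamma$.

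For $i\ge j$, the map $L_j^{-1}g_iR_j$ fixes $B_{S_j}$ pointwise, and so does its limit. Therefore
$$\bigcap_j\Delta_j=\{h(\mathbf a)\}.\tag{2.6}$$
For even $j$, the map $h(\mathbf a)$ coincides on $C_j$ with $g_{j+1}$, which is a smooth function of $(a_0,\dots,a_j)$. By Lemma I.2(2), $\mathbf a\mapsto h(\mathbf a)$ is smooth.

**Step 4: The bijection.** Given $(h,(b_j))\in H\times F^{\mathbb N}$, put $h_0:=h$. Define $(a_j,h_{j+1})$ recursively by applying (2.3) to $(b_j,h_j)$, with $t=t_j(a_0,\dots,a_{j-1})$. This defines a smooth map $\Phi(h,(b_j)):=\mathbf a$.

With $k_j:=h_j^{S_j}\in H_{S_j}$, the relations (2.4) read
$$b_j=b(t_j,a_j),\qquad k_j=\mu_jk_{j+1}^{-1}.$$
By induction, the second family of relations, together with $k_0=h$, is equivalent to
$$h=L_j\,k_j^{(-1)^j}R_j^{-1}\quad\text{for all }j.$$
For given $\mathbf a$, such elements $k_j\in H_{S_j}$ exist exactly when $h$ lies in every $\Delta_j$. By (2.6), $\Phi$ is bijective, with smooth inverse
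$$\mathbf a\mapsto\big(h(\mathbf a),(b(t_j,a_j))_j\big).\qquad∎$$

**Theorem II.3.** *For every connected non-compact manifold $M$ we have $PG\cong E$.*

**Proof.** By Propositions II.1 and II.2, both $F$ and $H$ are factors, hence so is $\Gamma\cong F\times H$. The homomorphism $\Gamma\to PG$, $g\mapsto g(0,\cdot)$, is split by the elements independent of $\tau$. So $\Gamma$ is diffeomorphic to the product of $PG$ and the kernel, and $PG$ is a factor.

By Proposition I.5 there is a diffeomorphism $G\cong G\times E$, which preserves base points after a translation. Hence $PG\cong PG\times PE$. Evaluation at $1$ splits off a copy of $E$ from the vector space $PE$. Therefore $PG\cong PG\times E\cong E$, by Lemma I.4(2). ∎

## III. The Lie group structure

In this section we pass from $PG$ to $G$. We first check that it suffices to find charts which are diffeomorphisms of smooth spaces.

**Proposition III.1.** *If some non-empty open subset of $G$ is diffeomorphic to an open subset of $E$, then $G$ carries a canonical Lie group structure.*

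**Proof.** The translates of the given chart cover $G$. By Lemma I.2, the chart changes and group operations are smooth in the usual sense, and the charts are homeomorphisms.

Since charts and their inverses preserve plots, a map $f\colon N\to G$ is smooth for this manifold structure if and only if it is smooth into $C^\infty(M,\mathbb R^d)$. By (P1), this means that $f^\wedge$ is smooth.

In particular, $G$ acts smoothly on $M$. The derived action
$$\zeta\colon\mathbf L(G)\to\mathcal V(M)$$
is continuous and linear. It is a homomorphism if, as usual, $\mathcal V(M)$ is given the negative of the bracket of vector fields. By the Open Mapping Theorem, it remains to show that $\zeta$ is bijective.

**Surjectivity:** Let $V\in\mathcal V(M)$. The fields $t\chi(t^2\rho)V$ are smooth in $(t,m)$, and each has compact support. Their time-one maps form a smooth curve $g$ in $G$ with $g(0)=\mathbf 1$ and $\zeta(g'(0))=V$.

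**Injectivity:** Let $g\in PG$ satisfy $\zeta(g'(0))=0$. The time-dependent vector field $\xi$ generating $g$ then has $\xi_0=0$.

Suppose first that all $\xi_t$ are supported in one compact set $C$. The time-one map $\mathrm{evol}$ is a smooth map from the Fréchet space of time-dependent fields supported in $C$ into $G$, and
$$g(t)=\mathrm{evol}(u\mapsto t\,\xi_{tu}).$$
The argument has derivative $0$ at $t=0$. Hence $g'(0)=0$.

In general, let $g_j\in PG$ be generated by $\chi(\rho/j)\xi$. Then $g_j'(0)=0$. On each compact subset of $\mathbb R\times M$ we eventually have $g_j^\wedge=g^\wedge$, so $g_j\to g$ in $PG$. The evaluation map $PG\times\mathbb R\to G$ is a plot with $Q=PG$. Composing it with a chart shows that $\gamma\mapsto\gamma'(0)$ is continuous from $PG$ to $\mathbf L(G)$. Thus $g'(0)=0$. ∎

**Theorem III.2.** *The three conditions in Theorem 1 are equivalent.*

**Proof.** The implications (3) ⇒ (1) ⇒ (2) are immediate. Assume (2), and let $U$ be an open identity neighborhood which is contractible in $G$. The arc-component $G_0$ of $\mathbf 1$ contains $U$ and is therefore open.

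**Step 1: The path fibration.** Choose a homotopy $U\times\mathbb R\to G$ which equals $\mathbf 1$ for $t\le\frac13$ and the inclusion for $t\ge\frac23$. By Lemma A.2, we can make it smooth without changing it for $t\le0$ and $t\ge1$. This gives a smooth map
$$\kappa\colon U\to PG\quad\text{with}\quad\kappa(g)(1)=g.$$
The image of $\mathrm{ev}_1\colon PG\to G_0$ is thus an open subgroup, hence all of $G_0$. So $\mathrm{ev}_1$ is a smoothly locally trivial principal bundle with group $\Omega:=\ker\mathrm{ev}_1$.

By Theorem II.3, $U\times\Omega$ is diffeomorphic to an open subset of $E$. This has two consequences. First, $G_0$ is a separable ANR by (P5). Second, projecting straight line segments to $\Omega$ gives an identity neighborhood $\Omega_1\subseteq\Omega$ and a smooth map
$$\nu\colon\Omega_1\times\mathbb R\to\Omega,\qquad\nu(\omega,0)=\mathbf 1,\quad\nu(\omega,1)=\omega.\tag{3.1}$$

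**Step 2: A fibration with contractible fiber.** By (P5) and Lemma A.4, there are an open set $T\subseteq s$ with $PT\cong C^\infty(\mathbb R,s)$ and a homotopy equivalence $f\colon T\to G_0$. By Lemma A.2, we may assume that $f$ is smooth. Put
$$q\colon T\times PG\to G_0,\quad q(a,\gamma):=\gamma(1)f(a),\qquad Y:=q^{-1}(\mathbf 1).$$
The map $q$ is equivariant for left multiplication by $PG$. It is therefore locally trivial, and $(g,(a,\gamma))\mapsto(a,\kappa(g)\gamma)$ identifies $U\times Y$ with $q^{-1}(U)$. By Theorem II.3,
$$U\times Y\text{ is diffeomorphic to an open subset }W\text{ of }s\times E\cong E.\tag{3.2}$$

Since $PG$ is contractible, $q$ is a homotopy equivalence. The exact homotopy sequence shows that $Y$ is weakly contractible. By (3.2), $Y$ is a smooth retract of $W$, hence an ANR, and so it is contractible.

Choose a contraction which is stationary near its ends. Smooth it as a map into $W$ by Lemma A.1(2), keeping the ends fixed, and compose with the retraction. This shows that $Y$ is smoothly contractible. We fix a base point $y_0\in Y$ and use its image as the base point of $T$.

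**Step 3: $PY$ is a factor.** The projection $Y\to T$ is a principal $\Omega$-bundle, namely the pullback of $\mathrm{ev}_1$ along $a\mapsto f(a)^{-1}$. Pull it back along the evaluation map $PT\times\mathbb R\to T$. The base $PT\times\mathbb R$ is diffeomorphic to a Fréchet space, so Lemma A.3 gives a smooth lift
$$\Lambda\colon PT\times\mathbb R\to Y$$
of the evaluation map. After multiplying by an element of $\Omega$ which depends smoothly on $\alpha\in PT$, we have $\Lambda(\alpha,0)=y_0$. Then
$$PT\times P\Omega\to PY,\qquad(\alpha,\omega)\mapsto\big(t\mapsto\omega(t)\Lambda(\alpha,t)\big)$$
is a diffeomorphism.

Interchanging the two real variables and using Theorem II.3 gives
$$P\Omega\cong\{\eta\in C^\infty(\mathbb R,PG)\colon\eta(0)=\eta(1)=\mathbf 1\}\cong\{\eta\in C^\infty(\mathbb R,E)\colon\eta(0)=\eta(1)=0\}.$$
The last space is complemented in $C^\infty(\mathbb R,E)$. By Lemma I.4, the spaces $P\Omega$, $PT$ and $PY$ are factors.

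**Step 4: $Y$ is a factor.** We show that $\mathrm{ev}_1\colon PY\to Y$ is locally trivial. Fix $y_1\in Y$, lying over $a_1\in T$. Choose a continuous Hilbert norm on $s$ such that the ball $T_1:=\{b\colon\|b-a_1\|<1\}$ lies in $T$ and $Y$ is trivial over it. Write $y_1=(a_1,\omega_1)\in T_1\times\Omega$.

For $y=(a,\omega)$ near $y_1$ and $t\in\mathbb R$, define
$$\varphi_{y,t}(b,\eta):=\big(b+c\,(a-a_1),\ \nu(\omega\omega_1^{-1},c)\,\eta\big),\qquad c:=(1-\chi(t))\,\chi(\|b-a_1\|^2),$$
on $T_1\times\Omega$, and extend it by the identity to $Y$.

If $\|a-a_1\|$ is small, the first component differs from the identity by a map with Lipschitz constant less than $\frac12$ and values in $\mathbb R(a-a_1)$. The Inverse Function Theorem in the Hilbert completion shows that it is a diffeomorphism of $s$, whose inverse is smooth in all variables. It preserves $T_1$ because it is the identity outside $T_1$.

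Thus the $\varphi_{y,t}$ and their inverses form smooth families of diffeomorphisms of $Y$, with $\varphi_{y,0}=\mathrm{id}$ and $\varphi_{y,1}(y_1)=y$. The map
$$(y,\gamma)\mapsto\big(t\mapsto\varphi_{y,t}(\gamma(t))\big),\qquad\gamma\in\mathrm{ev}_1^{-1}(y_1),$$
is a local trivialization near $y_1$.

By Step 2 and Lemma A.3, $PY\cong Y\times\mathrm{ev}_1^{-1}(y_0)$. By Step 3, $Y$ is a factor.

**Step 5: A chart.** Lemma I.4(2) and (3.2) give
$$U\times E\cong U\times Y\times E\cong W\times E.$$
The left hand side is open in $G\times E\cong G$, and the right hand side is open in $E\times E\cong E$. Proposition III.1 now yields (3). ∎

## IV. Diffeomorphisms of special manifolds

In this section we test the contractibility condition on manifolds with cylindrical ends and on surfaces.

**Corollary IV.1.** *If $M$ is the interior of a compact manifold with non-empty boundary, then $\mathrm{Diff}(M)$ carries a canonical Lie group structure.*

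**Proof.** There is a compact set $M_0$ whose complement is a collar $\Sigma\times\,]0,\infty[$. Extend the unit vector field in the collar direction to a complete vector field on $M$, with flow $c_t$. The sets $c_t(M_0)$, $t\ge0$, increase and eventually contain every compact set.

Choose $\psi\in C_c^\infty(M)$ with $\psi=1$ on $M_0$. For $g$ in a sufficiently small identity neighborhood $U$, the maps
$$k_t(g):=\mathrm{pr}\circ\big(\mathrm{id}+t\psi\cdot(g-\mathrm{id})\big),\qquad0\le t\le1,$$
are $C^1$-close to the identity and equal to it outside $\mathrm{supp}\,\psi$. They are therefore diffeomorphisms. The homotopy $k_t(g)^{-1}g$ deforms $U$ into the subgroup of all $h$ fixing $M_0$ pointwise.

For such $h$, the map $c_thc_t^{-1}$ fixes $c_t(M_0)$. Hence $(h,t)\mapsto c_thc_t^{-1}$ extends continuously to $t=\infty$, with value $\mathbf 1$. So $U$ is contractible in $\mathrm{Diff}(M)$, and Theorem III.2 applies. ∎

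**Corollary IV.2.** *Let $M$ be a connected non-compact surface.*

1. *The identity component of $\mathrm{Diff}(M)$ carries a canonical Lie group structure. In particular, $\mathcal V(M)$ is the Lie algebra of a Lie group.*
2. *If $M$ is orientable, then $\mathrm{Diff}(M)$ carries a compatible Lie group structure if and only if $\pi_1(M)$ is finitely generated.*

**Proof.** (1) By [Ya01], the identity component is a topological $\ell^2$-manifold, hence locally contractible. Apply Theorem III.2.

(2) If $\pi_1(M)$ is finitely generated, then $M$ is the interior of a compact surface, and Corollary IV.1 applies.

Otherwise, the complement of every compact set contains an essential one-holed torus or four-holed sphere. It therefore contains simple closed curves $\alpha,\beta$ with geometric intersection number $i(\alpha,\beta)\ne0$. The Dehn twist $T_\alpha$ is not isotopic to the identity, since $i(T_\alpha\beta,\beta)=i(\alpha,\beta)^2$ ([FM12, Prop. 3.2]). Every identity neighborhood contains such a twist, so the arc-component of the identity is not open. ∎

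**Remark IV.3.** For the canonical structure, the smooth one-parameter groups of $G$ are exactly the flows of complete vector fields. Every non-compact manifold carries an incomplete vector field, obtained by extending one from a properly embedded ray. So $G$ has no exponential function and is not regular. This is why Theorem 1 does not conflict with [Om81] or [Ma11].

## V. Volume preserving, symplectic and contact diffeomorphisms

In this section $M=\mathbb R^n=\mathbb R^d$ and $\rho(x)=|x|^2$. The group $G$ is either $\mathrm{Diff}(\mathbb R^n)$ or the group of all diffeomorphisms preserving one of the following structures:

* **(V)** the volume form $\omega=dx_1\wedge\dots\wedge dx_n$, where $n\ge2$;
* **(S)** the symplectic form $\omega=\sum dx_i\wedge dy_i$;
* **(C)** the contact structure $\ker\alpha$, where $n\ge3$, $\alpha=dz+\lambda$ and $\lambda=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$.

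We write $\mathfrak g$ for the Lie algebra of all vector fields preserving the structure.

Let $\delta_t(x):=tx$, except in case (C), where $\delta_t(x,y,z):=(tx,ty,t^2z)$. For $t\ne0$ these dilations normalize $G$. Let $A$ be the group of affine maps in $G$, except in case (C). There $A$ is generated by the Heisenberg translations and the maps $(x,y,z)\mapsto(S(x,y),cz)$, with $S$ linear and conformally symplectic with factor $c\neq0$. In all cases $A$ is a finite-dimensional Lie group.

**Theorem V.1.** *The group $G$ carries a canonical Lie group structure with Lie algebra $\mathfrak g$, and it is diffeomorphic to $A\times E$. In particular,*
$$\mathrm{Diff}(\mathbb R^n)\cong\mathrm O(n)\times s^{\mathbb N}.$$

**Proof.** Steps 1 and 2 extend the earlier results to the cases (V), (S) and (C).

**Step 1: Potentials.** In cases (V) and (S), a *potential* is a form $a$ of degree $\deg\omega-2$, and $X_a$ is defined by $i_{X_a}\omega=da$. In case (C), a potential is a vector field $a$, and $X_a$ is the unique contact field with $\alpha(X_a)=\alpha(a)$. In each case $a\mapsto X_a\in\mathfrak g$ is a differential operator with polynomial coefficients. It commutes with local diffeomorphisms preserving the structure.

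For a vector field $w$ on a ball around $0$, define a potential $\Pi w$ as follows. In cases (V) and (S), apply the radial homotopy operator of the Poincaré Lemma to $i_w\omega$. In case (C), put $\Pi w:=w$. If $w$ preserves the structure on a concentric ball, then $X_{\Pi w}=w$ on that ball.

**Step 2: The changes in Sections I–III.** In Proposition II.1, let $\mathcal S\cong s$ be the space of potentials with Schwartz coefficients. The fields $X_a$ are again bounded. With $w:=(d\iota_z)^{-1}\tilde v(\tau,u,\cdot)$ on the ball $O_z$, put
$$(J_ev)(\tau,u):=(\iota_z)_*(\chi_z\,\Pi w),$$
extended by zero. This is smooth in $(v,z)$ by the same support argument.

Now call $v$ tangent along $e$ if $w$ preserves the structure on $\{\rho<\tau\}$ for all $(\tau,u)$. Both $\partial_ue$ and $D_e\xi$ have this property. Step 1 gives (2.2) on the interior of $B$, hence on $B$. The rest of the proof is unchanged. Proposition II.2 also remains valid, since a limit which is eventually constant on compact sets preserves the structure.

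In Proposition I.5, choose $v=X_a$, with $a$ supported in the unit ball, such that $v=x_1\partial_{x_1}-y_1\partial_{y_1}$ near $0$. In case (V), read $x_2$ for $y_1$. Define $v_k$ by pushing $v$ forward under $\delta_{r_k}$ and then under translation by $e_1/k$. In case (C) we use the Heisenberg translations
$$(x,y,z)\mapsto(x+pe_1,\,y,\,z-py_1/2).$$
The $v_k$ lie in $\mathfrak g$ and have all the properties used in that proof. The cubes are taken to be translates of $]-2,2[^n$ by multiples of $5e_1$.

We conclude, as in Theorem II.3, that
$$G\cong G\times E\quad\text{and}\quad PG\cong E.\tag{5.1}$$
Finally, Proposition III.1 holds with $\mathfrak g$ in place of $\mathcal V(M)$. Wherever its proof multiplies a field $V$ by a cut-off function $\psi$, use $X_{\psi\Pi V}$ instead.

**Step 3: Contraction by dilations.** Let $G_1$ consist of all $g\in G$ with $g(0)=0$ and $dg(0)=\mathrm{id}$. In case (C), the latter condition is imposed only on the plane $\ker\alpha_0=\{z=0\}$. Reading off the value and the relevant derivative at $0$ shows that multiplication $A\times G_1\to G$ is a diffeomorphism.

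For $g\in G_1$, Taylor's formula with integral remainder shows that $\delta_t^{-1}g\delta_t$ extends smoothly to $t=0$, jointly in $(g,t)$. Its value there is the identity. This needs checking only in case (C). There the last component of $g$ has no linear terms in $(x,y)$, so the limit has the form
$$(x,y,z)\mapsto(x,y,cz+Q(x,y))$$
with a quadratic form $Q$. It pulls $\alpha$ back to a multiple of $\alpha$, which gives $dQ=(c-1)\lambda$. Since $d\lambda\ne0$, we get $c=1$ and $Q=0$.

Thus $g\mapsto(t\mapsto\delta_t^{-1}g\delta_t)$ is a smooth section of $\mathrm{ev}_1\colon PG_1\to G_1$. By (5.1),
$$E\cong PA\times PG_1\cong PA\times G_1\times\ker(\mathrm{ev}_1),$$
so $G_1$ is a factor. Using (5.1) again,
$$G\cong G\times E\cong A\times G_1\times E\cong A\times E.$$
The right hand side is a manifold modeled on $E$, and Proposition III.1 completes the proof. ∎

## Appendix. Technical tools

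**Lemma A.1.** *Let $Z$ be a smooth space.*

1. *Every open cover of $Z$ has a subordinate countable, locally finite, smooth partition of unity. A function which is locally bounded above has a smooth majorant. A function which is locally bounded below by positive constants has a positive smooth minorant.*
2. *Let $X$ be a nuclear Fréchet space and $d$ a continuous invariant pseudometric on $X$ with convex balls. Let $f\colon Z\to X$ be continuous, and smooth near a closed set $Z_0$. For every continuous $\varepsilon\colon Z\to\,]0,\infty[$ there is a smooth $\tilde f$ with $\tilde f=f$ on $Z_0$ and $d(\tilde f,f)<\varepsilon$.*

**Proof.** (1) Extend the members of the cover to open subsets of the ambient space and apply (P3) to their union. The other assertions follow by patching local constant bounds.

(2) Let $O_0$ be an open neighborhood of $Z_0$ on which $f$ is smooth. Cover $Z\setminus Z_0$ by open subsets $O_i$ with points $z_i$ such that $d(f(z_i),f(z))<\varepsilon(z)$ for $z\in O_i$. For a subordinate partition of unity, put $\tilde f:=\psi_0f+\sum_{i\ge1}\psi_if(z_i)$. ∎

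**Lemma A.2.** *Let $G$ be as in Theorem 1 and let $f\colon Z\to G$ be continuous, and smooth near a closed set $Z_0$. Then $f$ is homotopic, relative to $Z_0$, to a smooth map.*

**Proof.** Diffeomorphisms form an open set in the strong $C^1$-topology ([Hi76, Ch. 2, §1]). So there is an open set $\mathcal N$ of $1$-jets, containing those of $\mathrm{id}_M$, such that every smooth map $M\to M$ with all its $1$-jets in $\mathcal N$ is a diffeomorphism.

The condition that $f(z)^{-1}\circ\mathrm{pr}\circ(f(z)+v)$ is defined at $m$ and has its $1$-jet there in $\mathcal N$ is open in $(z,j^1v(m))$. It holds for $v=0$. Hence there is a continuous function $\varepsilon\colon Z\times M\to\,]0,\infty[$ such that $\mathrm{pr}\circ(f(z)+v)$ is a diffeomorphism whenever $v\in C^\infty(M,\mathbb R^d)$ satisfies
$$|v(m)|+|dv(m)|<\varepsilon(z,m)\quad\text{for all }m.$$

Let $(\psi_i)_{i\ge1}$ be a locally finite smooth partition of unity on $M$, with compact supports $K_i$. Apply Lemma A.1(2) to $z\mapsto\psi_if(z)$, as a map into the space of smooth functions supported in $K_i$. We obtain smooth maps $z\mapsto\psi_if(z)+v_i(z)$ with $v_i=0$ on $Z_0$ and
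$$\|v_i(z)\|_{C^1}<2^{-i}\min_{K_i}\varepsilon(z,\cdot).$$
Then $\mathrm{pr}\circ\big(f(z)+t\sum_iv_i(z)\big)$, $0\le t\le1$, is the required homotopy. It stays in $G$ because $G$ is a union of arc-components of $\mathrm{Diff}(M)$. ∎

**Lemma A.3.** *Let $W\to Z$ be a smoothly locally trivial map of smooth spaces. Suppose that there is a smooth map $h\colon Z\times\mathbb R\to Z$ with $h(\cdot,0)$ constant and $h(\cdot,1)=\mathrm{id}$. Then $W\to Z$ is smoothly trivial.*

**Proof.** This is the usual covering homotopy argument. Pull the bundle back along $h$. Each point of $Z$ has an open neighborhood $O$ such that the pullback is trivial over $O\times J$, for an open interval $J\supseteq[0,1]$.

To see this, use compactness of $[0,1]$ and join trivializations over consecutive intervals $]a,c[$ and $]b,d[$, where $a<b<c<d$. If $\phi(z,t)$, $b<t<c$, is the transition map, modify the second trivialization by $\phi(z,\vartheta(t))$. Here $\vartheta\colon\,]b,d[\,\to\,]b,c[$ is smooth and equals the identity near $b$. The two trivializations then agree for $t$ near $b$ and can be glued there.

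Choose a partition of unity $(\psi_i)$ subordinate to such sets $O_i$. The $i$-th trivialization identifies the restrictions of the pullback to the graphs of $\sum_{j<i}\psi_j$ and $\sum_{j\le i}\psi_j$. This identification extends by the identity outside $\mathrm{supp}\,\psi_i$. The composition of all these maps is locally finite, and it identifies the restrictions to $Z\times\{0\}$ and $Z\times\{1\}$. ∎

**Lemma A.4.** *Every countable locally finite simplicial complex $L$ is homotopy equivalent to an open set $T\subseteq s$ such that $PT\cong C^\infty(\mathbb R,s)$ for every base point.*

**Proof.** Realize $L$ in $s$ with vertices among the standard basis vectors. For $x\in\ell^2$ put $\mu(x):=\sup_ix_i$. If $\mu(x)>0$, the set
$$I(x):=\{i\colon x_i\ge\mu(x)/2\}$$
is finite and non-empty, and $I(x')\subseteq I(x)$ for $x'$ near $x$. Hence
$$T':=\{x\in\ell^2\colon\mu(x)>0\text{ and }I(x)\text{ spans a simplex of }L\}$$
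is open in $\ell^2$. The set $T:=T'\cap s$ is open in $s$ and contains $L$.

Let $r(x)\in L$ have barycentric coordinates proportional to $\max(x_i-\mu(x)/2,0)$. The map $r\colon T\to L$ is continuous, because locally it takes values in one simplex. Every point $x'$ on the segment from $x$ to $r(x)$ satisfies $\mu(x')>0$ and $I(x')\subseteq I(x)$. So this segment lies in $T$, and it lies in $L$ if $x\in L$. Thus $r$ is a homotopy inverse of the inclusion.

Choose a smooth function $w\colon T'\to\,]0,1]$ with $w\le\mathrm{dist}(\cdot,\ell^2\setminus T')$. Consider the analog of the logarithmic derivative
$$PT\to C^\infty(\mathbb R,s),\qquad\gamma\mapsto\gamma'/w(\gamma).$$
It is smooth. To invert it, solve $\gamma'=w(\gamma)\xi$ in $T'$, starting at the base point $a_0$.

On bounded time intervals, a solution is Lipschitz, and its distance from $\ell^2\setminus T'$ decreases at most exponentially. It therefore exists for all times. The formula
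$$\gamma(t)=a_0+\int_0^tw(\gamma(u))\,\xi(u)\,du$$
shows that $\gamma\in PT$. If $\xi$ depends smoothly on a real parameter, then so does $\gamma$ as a curve in $\ell^2$, and by the same formula also as a curve in $s$. By (P3), the inverse map is smooth. ∎
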